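\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\ba}{\bm{a}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\uz}{\underline{z}}
\newcommand{\Oi}{O_{\infty}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dvol}{dvol}
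\DeclareMathOperator{\diam}{Diam}

\begin{document}

\title[K3 surfaces collapsing to an interval]{A short construction of Ricci-flat metrics on K3 surfaces collapsing to an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hein, Sun, Viaclovsky and Zhang that hyperk\"ahler metrics on the K3 surface can collapse to an interval along nilmanifolds, forming Tian-Yau and Taub-NUT bubbles. Their approximate solution is corrected using one $L^2$ inequality for closed $2$-forms, valid with constant $1$ on every closed oriented $4$-manifold. No weighted spaces or Liouville theorems are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the main theorem of Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}.

By Yau's theorem \cite{Yau}, each K\"ahler class on a K3 surface contains a Ricci-flat metric, and this metric is hyperk\"ahler. A sequence of such metrics of unit diameter can collapse to a space of dimension three, two or one. Sun and Zhang \cite{SZ2} have classified the possible limit spaces. Detailed descriptions of metrics near these limits come from gluing.

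\subsection{Earlier gluing constructions}

The Kummer construction \cite{LS} describes a non-collapsing degeneration. Foscolo \cite{Fos} constructed metrics collapsing to $\mathbb T^3/\Z_2$, Gross and Wilson \cite{GW} described collapse to a $2$-sphere, and Chen and Chen \cite{CC} obtained collapse to an interval along $3$-tori.

In \cite{HSVZ} the limit is again an interval, but Heisenberg nilmanifolds occur as fibers. Two Tian-Yau spaces are joined by a Gibbons-Hawking neck, and the result is perturbed to a hyperk\"ahler metric. The perturbation occupies most of that paper. It rests on Liouville theorems for harmonic functions and for half-harmonic $1$-forms on Tian-Yau spaces, on H\"older norms with weights adapted to nine regions, and on a blow-up argument in each region. The related later constructions \cite{CVZ,SZ1} also use weighted analysis.

\subsection{Main results}

We prove the following two statements. They are Theorems 1.1 and 1.5 of \cite{HSVZ}, in the numbering of the July 2018 version.

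\begin{theorem}\label{t:main}
Let $b_\pm\in\{1,\dots,9\}$ and $m\in\{1,\dots,b_-+b_+\}$. There are a set $\cS=\{0=t_0<t_1<\dots<t_{m+1}=1\}$, a constant $C_0$, and, for all large $\beta$, hyperk\"ahler metrics $\hat h_\beta$ on the $\mathrm{K3}$ surface and continuous surjections $F_\beta:\mathrm{K3}\to[0,1]$ with
\begin{equation}\label{e:isom}
\Big|\,|F_\beta(p)-F_\beta(q)|-d_{\hat h_\beta}(p,q)\Big|\le \frac{C_0}{\beta}\quad\text{for all }p,q.
\end{equation}
In particular $(\mathrm{K3},\hat h_\beta)\to([0,1],dt^2)$ in the Gromov-Hausdorff sense. Moreover:
\begin{enumerate}
\item \textup{(Regular regions)} For $\epsilon>0$ let $\cR_\epsilon$ be the set of points of $[0,1]$ at distance at least $\epsilon$ from $\cS$. For all $k\ge0$,
\begin{equation}\label{e:curv}
\sup_{F_\beta^{-1}(\cR_\epsilon)}|\nabla^k\Rm_{\hat h_\beta}|\le C_{k,\epsilon}.
\end{equation}
For $t\in\cR_\epsilon$ the fiber $F_\beta^{-1}(t)$ is an $S^1$-bundle over $\mathbb T^2$, and
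\begin{equation}\label{e:diam}
C_\epsilon^{-1}\le\beta\diam_{\hat h_\beta}(F_\beta^{-1}(t))\le C_\epsilon,\qquad
C_\epsilon^{-1}\le\beta^2\diam_{\hat h_\beta}(S^1)\le C_\epsilon .
\end{equation}
The constants do not depend on $\beta$.
\item \textup{(Bubbles)} For each $t\in\cS$ there are points $x_\beta\in F_\beta^{-1}(t)$ with $|\Rm_{\hat h_\beta}|(x_\beta)\to\infty$, at which suitable rescalings of $\hat h_\beta$ converge in the pointed $C^\infty$ topology. The limit is a Taub-NUT metric for $t=t_1,\dots,t_m$. For $t=0$ and $t=1$ it is a Tian-Yau metric on the complement of a smooth anticanonical curve in a del Pezzo surface of degree $b_-$ and $b_+$ respectively.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:wall}
Let $w_1,\dots,w_m$ be positive integers with sum $b_-+b_+$. In Theorem \ref{t:main} one can arrange that the fibers over $(t_j,t_{j+1})$ have degree $b_--w_1-\dots-w_j$ for $0\le j\le m$, and that exactly $w_j$ bubbles, all Taub-NUT, form over $t_j$ for $1\le j\le m$.
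\end{theorem}

Here a \emph{bubble over $t$} is a complete non-flat smooth $4$-dimensional limit of rescalings of $\hat h_\beta$, based at points $x_\beta$ with $F_\beta(x_\beta)\to t$. Two bubbles are counted as one if their scales are comparable and their base points stay at bounded rescaled distance.

\begin{remark}
In \cite{HSVZ} the constant in \eqref{e:diam} is also written $C_0$. It must be allowed to depend on $\epsilon$, there as here. Indeed, for fixed $t\notin\cS$ and large $\beta$, formula \eqref{e:sizes} below shows that the two quantities in \eqref{e:diam} are comparable to $(t(1-t))^{1/3}$ and $(t(1-t))^{-1/3}$.
\end{remark}

\subsection{Perturbing definite triples}

We use Donaldson's formalism \cite{Don}. A triple $\bo=(\omega_1,\omega_2,\omega_3)$ of $2$-forms on a $4$-manifold is \emph{definite} if
\[
\tfrac12\,\omega_i\wedge\omega_j=Q_{ij}\dvol
\]
for a volume form $\dvol$ and a positive definite matrix function $Q$. We normalize by $\operatorname{Tr}Q=3$. There is then a unique metric $g_{\bo}$ with volume form $\dvol$ for which the $\omega_i$ are self-dual. Both $g_{\bo}$ and $Q$ are smooth pointwise functions of $\bo$. If $d\bo=0$ and $Q=\Id$, the triple is called \emph{hyperk\"ahler}, and $g_{\bo}$ is a hyperk\"ahler metric with K\"ahler forms $\omega_i$.

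Let $K=(K_0,K_1,\dots)$ be a sequence of constants. A metric has \emph{$K$-bounded geometry} if every point is the center of a chart onto the unit ball of $\R^4$ in which $K_0^{-1}\le(g_{ij})\le K_0$ and $|\partial^lg_{ij}|\le K_l$ for $l\ge1$. This property is preserved when the metric is scaled up. Write $H^k$ for the Sobolev space of tensors with $k$ derivatives in $L^2$.

\begin{theorem}\label{t:perturb}
Given $K$ and $k\ge5$, there are $\epsilon_0,C>0$ with the following property. Let $\bo$ be a closed definite triple on a closed $4$-manifold. Suppose that $g_{\bo}$ has $K$-bounded geometry and $\|Q-\Id\|_{H^k}\le\epsilon_0$. Then there is a smooth hyperk\"ahler triple $\hat\bo$ with
\[
\|\hat\bo-\bo\|_{H^k}\le C\|Q-\Id\|_{H^k}.
\]
The same $\hat\bo$ serves for all $k$ for which the hypothesis holds.
\end{theorem}

The constants do not depend on the diameter, the volume or the spectrum of the manifold. The reason is that our unknown is the anti-self-dual part of $\hat\bo-\bo$. For exact forms the anti-self-dual and self-dual parts have equal $L^2$ norms. The linear theory of \cite{HSVZ} bounds a $1$-form potential for the correction, but the nonlinear equation involves only the differential of this potential, so no such bound is needed.

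Collapsing now causes no difficulty. We scale the glued metric until the circles in the middle of the neck have length about $1$. It then has bounded geometry and volume $O(\beta^4)$, while $Q-\Id$ is exponentially small in $\beta$. So Theorem \ref{t:perturb} applies.

Several ingredients come from earlier work. The approximate solution, including the neck and the matching of its ends by translations, is that of \cite{HSVZ}. We rederive it, with a single neck for all $m$. The operator in Lemma \ref{l:B} is a version of the singular integral operator used by Donaldson and Sullivan \cite{DS}, and the underlying $L^2$ identity also appears in \cite{Don}. The closest relative of Theorem \ref{t:perturb} is Joyce's existence theorem for torsion-free $G_2$-structures \cite[Section 11.6]{Joyce}, which also combines a global $L^2$ estimate with local regularity. Exponentially small errors are played against polynomially degenerating geometry in \cite{GW}.

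Apart from standard facts, the only result we quote is the existence and decay theorem for Tian-Yau metrics \cite{TY,Hein}, stated as Theorem \ref{t:TY}. It is also quoted in \cite{HSVZ}. No result proved in \cite{HSVZ} is assumed.

\subsection{Outline of the paper}

Sections \ref{s:GH} and \ref{s:TY} describe the building blocks, Section \ref{s:glue} glues them, and Section \ref{s:geom} studies the glued metric. Section \ref{s:perturb} proves Theorem \ref{t:perturb}, independently of the preceding sections, and deduces the main results.

We write $A=\Oi(f)$ if $|\nabla^kA|\le C_kf$ for every $k\ge0$, and $f_1\asymp f_2$ if $C^{-1}f_1\le f_2\le Cf_1$. Constants never depend on $\beta$. The rate $\delta>0$ may decrease from line to line, but does not depend on $k$.

\section{Gibbons-Hawking metrics and the model end}\label{s:GH}

Fix a flat elliptic curve $E$ of area $2\pi$, with flat coordinate $u=x+iy$. Let $g_0=|du|^2+dz^2$ on $E\times\R$ or on $\C\times\R=\R^3$. Let $V$ be a harmonic function on an open subset, and let $\theta$ be a connection form on a principal $\R/2\pi\Z$-bundle over this subset with $d\theta=*dV$. The formulas
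\begin{equation}\label{e:GH}
\omega_1=dz\wedge\theta+V\,dx\wedge dy,\qquad \omega_2+i\omega_3=du\wedge(\theta-iV\,dz)
\end{equation}
define a closed triple. Where $V>0$ it is hyperk\"ahler, with the Gibbons-Hawking metric \cite{GH}
\[
g=Vg_0+V^{-1}\theta^2 .
\]
The triple and the equation $d\theta=*dV$ are invariant under translations of the base and under
\begin{equation}\label{e:flip}
(u,z,\theta)\mapsto(-u,-z,-\theta).
\end{equation}
For $\mu>0$, the metric $\mu g$ has the same form, with base dilated by $\mu$ and potential $V/\mu$.

\begin{example}\label{ex:TN}
Let $r$ be the distance to $0\in\R^3$ and let $c>0$. For $V=c+\frac1{2r}$ the bundle projection is the quadratic Hopf map $\R^4\setminus0\to\R^3\setminus0$, and the hyperk\"ahler triple extends smoothly to $\R^4$. This is the Taub-NUT space. It is complete, has cubic volume growth, and has nonzero curvature at the origin.

Now add to $V$ a function $f$ which is harmonic on a ball about $0$. Up to gauge, this adds to $\theta$ the primitive of $*df$ given by the Poincar\'e lemma. By \eqref{e:GH}, the triple changes by the pullback of smooth forms on the ball, and such pullbacks vanish at $0\in\R^4$. So the new hyperk\"ahler triple also extends over the origin. It converges smoothly on compact sets to the Taub-NUT triple if $f\to0$ uniformly.
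\end{example}

\begin{lemma}\label{l:local}
Let $V$ be positive and harmonic on $B_\rho(q)\subset\R^3$, and put $v=V(q)$. Over $B_{\rho/2}(q)$, the metric $(v\rho^2)^{-1}g$ is isometric to a metric on $B_{1/2}(0)\times(\R/\frac{2\pi}{v\rho}\Z)$ whose coefficient matrix and its inverse satisfy universal $C^k$ bounds for all $k$. In particular $|\Rm_g|\le C(v\rho^2)^{-1}$ over $q$.
\end{lemma}

\begin{proof}
Rescale the ball to the unit ball, and put $W=V/v$ and $\theta'=\theta/(v\rho)$. In the new coordinates the metric is $Wg_0+W^{-1}\theta'^2$, and $d\theta'=*dW$. Since $W(0)=1$, Harnack's inequality bounds $W^{\pm1}$, and hence all derivatives of $W$, on smaller balls. In radial gauge $\theta'=ds+\alpha$, where $\alpha$ is the Poincar\'e primitive of $*dW$. So $\alpha$ is bounded with all its derivatives.
\end{proof}

\subsection{The model end}

For an integer $b>0$, fix a circle bundle $N_b\to E$ with a connection $\theta_b$ such that $d\theta_b=b\,dx\wedge dy$. Its total space is the Heisenberg nilmanifold of degree $b$. Taking $V=bz$ in \eqref{e:GH} gives a closed triple $\bo_b$ on $N_b\times\R$, and a hyperk\"ahler metric $g_b$ on $\{z>0\}$.

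With respect to a product metric, $g_b$, its inverse and their derivatives grow at most polynomially as $z\to\infty$. Up to decreasing $\delta$, an estimate $\Oi(e^{-\delta z})$ therefore has the same meaning for both metrics.

\begin{lemma}\label{l:gauge}
Let $I$ be an interval. Every circle bundle with connection over $E\times I$ with curvature $b\,dx\wedge dy$ is isomorphic to $(N_b\times I,\theta_b)$ by a map covering a translation of $E$.
\end{lemma}

\begin{proof}
Two bundles with connections of equal curvature differ by a flat bundle. They are therefore isomorphic if their holonomies agree along closed geodesics whose periods $e_1,e_2$ generate the lattice of $E$. By Stokes' theorem, translation by $\xi\in\R^2$ multiplies these holonomies by $\exp(\pm ib\det(\xi,e_l))$, $l=1,2$. As $b\ne0$, every pair of values can be reached.
\end{proof}

\begin{lemma}\label{l:prim}
Let $N$ be a closed manifold, and let $\gamma=\Oi(e^{-\delta z})$ be a closed $2$-form on the product $N\times[z_1,\infty)$. Then $\gamma=da$ with $a=\Oi(e^{-\delta z})$.
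\end{lemma}

\begin{proof}
By Cartan's formula $\partial_z\gamma=d(\partial_z\lrcorner\,\gamma)$. Take $a=-\int_z^\infty(\partial_z\lrcorner\,\gamma)\,dz$.
\end{proof}

\subsection{The Green's function of $E\times\R$}

Summing over the nontrivial characters $e^{i\langle\xi,u\rangle}$ of $E$, define the distribution
\[
R(u,z)=\sum_{\xi\neq0}\frac{e^{-|\xi||z|}}{2|\xi|}\,e^{i\langle\xi,u\rangle}.
\]
The sum of all characters is $2\pi$ times the Dirac mass at $0\in E$. Termwise differentiation thus gives
\begin{equation}\label{e:green}
-\Delta\big(R-\tfrac12|z|\big)=2\pi\delta_0 .
\end{equation}
So $R-\frac12|z|$ is harmonic away from $0$, and near $0$ it differs from $\frac1{2r}$ by a harmonic function. The series shows that $R=\Oi(e^{-\delta|z|})$ on $\{|z|\ge1\}$, and that $R$ has mean zero on $E\times\{z\}$ for $z\ne0$.

\section{The ends of Tian-Yau spaces}\label{s:TY}

For each $b\in\{1,\dots,9\}$, the curve $E$ is an anticanonical divisor in some del Pezzo surface $Y$ of degree $b$. To see this, embed $E$ as a plane cubic and blow up $9-b$ generic points of $E$. These points are in general position, since three on a line, six on a conic, or eight on a cubic singular at one of them would satisfy a nontrivial relation in the group law of $E$.

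Put $X=Y\setminus E$. Near points of $E$ we use holomorphic coordinates $(u,w)$ on $Y$ such that $E=\{w=0\}$ and $u|_E$ is the flat coordinate. Let $s_E$ be the section of $K_Y^{-1}$ defining $E$, scaled so that the holomorphic $2$-form $\Omega_X=s_E^{-1}$ on $X$ equals $(1+O(w))\,i\,du\wedge dw/w$. Let $d^c=i(\bar\partial-\partial)$.

\begin{theorem}[{\cite[Section 4]{TY}, \cite[Proposition 2.9]{Hein}}]\label{t:TY}
There are a hermitian metric $h$ on $K_Y^{-1}$, whose curvature form is positive and restricts to $b\,dx\wedge dy$ on $E$, and a complete K\"ahler form $\omega_{TY}$ on $X$ with $\omega_{TY}^2=\frac12\Omega_X\wedge\overline\Omega_X$, such that outside a compact set
\[
\omega_{TY}=\omega_0+dd^c\phi,\qquad \omega_0=\tfrac b3\,dd^cz_X^3,\qquad z_X=\big(-\tfrac1b\log|s_E|_h^2\big)^{1/2}.
\]
Here $\phi=\Oi(e^{-\delta z_X})$ with respect to the K\"ahler metric $\omega_0$, for some $\delta>0$.
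\end{theorem}

The constant factor in $h$ is not arbitrary. It is fixed by the integrability condition for the Monge-Amp\`ere equation; see \cite[Section 2]{HSVZ2}.

The triple $\bo_{TY}=(\omega_{TY},\operatorname{Re}\Omega_X,\operatorname{Im}\Omega_X)$ is hyperk\"ahler. Its metric is not flat, because $\chi(X)=12-b\ge3$, whereas a complete flat manifold has Euler characteristic $0$ or $1$.

\begin{proposition}\label{p:TY}
There is a diffeomorphism $\Phi$ from some $N_b\times(z_1,\infty)$ onto the complement of a compact subset of $X$ such that $\Phi^*\bo_{TY}=\bo_b+d\ba$ with $\ba=\Oi(e^{-\delta z})$.
\end{proposition}

\begin{proof}
Let $L$ be the normal bundle of $E$, identified with $K_Y^{-1}|_E$ by $ds_E$. The coordinates $(u,w)$ induce coordinates on $L$, which we denote by the same letters. On $\{0<|\xi|_h<1\}\subset L$ put
\[
\tau=-\log|\xi|_h,\qquad z=(2\tau/b)^{1/2},\qquad\theta=d^c\tau .
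\]
Then $\theta$ is pulled back from a connection on the unit circle bundle with curvature $b\,dx\wedge dy$. By Lemma \ref{l:gauge} we may identify this region with $N_b\times(0,\infty)$. Since $bz\,dz=d\tau$, the triple $\bo_b$ is
\[
\omega_1=d(z\theta)=\tfrac b3\,dd^cz^3,\qquad \omega_2+i\omega_3=-2i\,du\wedge\partial\tau=i\,du\wedge dw/w .
\]

Let $\Phi$ be a smooth tubular neighborhood map from $L$ to $Y$ which induces the identity on $E$ and on its normal bundle. By Taylor's theorem, $\Phi^*u-u$ and $\Phi^*w/w-1$ are combinations of $w$, $\bar w$ and $\bar w^2/w$ with smooth coefficients. Put $\zeta=\log w$, so that $\partial_\zeta=w\partial_w$. With respect to the Euclidean metric in the coordinates $(u,\zeta)$ we get $\Phi=\operatorname{id}+\Oi(|w|)$.

In these coordinates the complex structures $J_X$ and $J_L$ are both standard, and
\[
\Omega_X=i\,du\wedge d\zeta+\Oi(|w|),\qquad
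bz_X^2=-2\operatorname{Re}\zeta+\psi(u,w),\qquad bz^2=-2\operatorname{Re}\zeta+\psi(u,0)
\]
for a smooth function $\psi$. Hence $\Phi^*J_X-J_L$, $\Phi^*\Omega_X-(\omega_2+i\omega_3)$ and $\Phi^*z_X^2-z^2$ are all $\Oi(|w|)$. It follows that $\Phi^*\omega_0-\omega_1=\Oi(z|w|)$.

Now $|w|\le Ce^{-bz^2/2}$, while $g_b$, its inverse and their derivatives in $(u,\zeta)$ grow at most polynomially in $z$. Covering $E$ by finitely many charts and using Theorem \ref{t:TY}, we obtain $\Phi^*\bo_{TY}-\bo_b=\Oi(e^{-\delta z})$. Apply Lemma \ref{l:prim}.
\end{proof}

\section{The approximate hyperk\"ahler triple}\label{s:glue}

Fix $b_\pm$, $m$ and $w_1,\dots,w_m$ as in Theorems \ref{t:main} and \ref{t:wall}. Let $(X_\pm,\bo^\pm)$ be Tian-Yau spaces of degrees $b_\pm$ with the same curve $E$ at infinity. Proposition \ref{p:TY} identifies their ends with the models, so that $\bo^\pm=\bo_{b_\pm}+d\ba_\pm$.

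\subsection{The neck}

Choose $0<s_1<\dots<s_m<1$ with $\sum w_js_j=b_+$. This is possible since $0<b_+<\sum w_j$. The concave function
\[
\ell(s)=b_-s-\sum_{j=1}^m w_j\max(s-s_j,0)
\]
equals $b_-s$ for $s\le s_1$ and $b_+(1-s)$ for $s\ge s_m$. In particular it is positive on $(0,1)$.

For large $\beta$, let $\cP\subset E\times\R$ consist of $w_j$ points on each torus $E\times\{\beta s_j\}$. We take their projections to $E$ to be distinct and independent of $\beta$. Put
\[
V_0(z)=\beta\,\ell(z/\beta),\qquad V=V_0+\sum_{p\in\cP}R(\,\cdot-p).
\]
By \eqref{e:green}, $-\Delta V=2\pi\sum_{p\in\cP}\delta_p$. From now on $r$ is the flat distance to $\cP$, and
\[
z_-=z,\qquad z_+=\beta-z,\qquad\uz=\min(z_-,z_+).
\]
The properties of $R$ and $\ell$ give
\begin{equation}\label{e:V}
\Big|V-V_0-\frac1{2r}\Big|\le C,\qquad V_0\asymp\uz\qquad(0<z<\beta).
\end{equation}

The form $\frac1{2\pi}*dV$ has integral $-1$ over a small sphere about a point of $\cP$. Since $R$ has mean zero on tori, for $z\ne\beta s_1,\dots,\beta s_m$ we have
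\begin{equation}\label{e:degree}
\frac1{2\pi}\int_{E\times\{z\}}*dV=\ell'(z/\beta)\in\Z .
\end{equation}
These cycles generate the second homology of $(E\times\R)\setminus\cP$. So there is a circle bundle over this set with a connection $\theta$ such that $d\theta=*dV$. We add one point over each $p\in\cP$, as in Example \ref{ex:TN}, and write $\bo^N$ for the triple \eqref{e:GH}.

Fix a large constant $z_0$, and let the \emph{neck} $\cN$ be the region $\{\uz>z_0-1\}$ of this space. By \eqref{e:V},
\begin{equation}\label{e:Vlow}
V\ge\frac{V_0}2+\frac1{2r}\quad\text{on }\cN .
\end{equation}
Thus $\bo^N$ is hyperk\"ahler on $\cN$. Call its metric $g_N$. Put $T=\frac12\beta\min(s_1,1-s_m)$.

\begin{lemma}\label{l:ends}
For each sign, the part of the bundle over $\{z_\pm\le T+1\}$ can be identified with $N_{b_\pm}\times(-\infty,T+1]$, with $z_\pm$ as the second coordinate, so that $\bo^N=\bo_{b_\pm}+d\ba_\pm^N$ and $\ba^N_\pm=\Oi(e^{-\delta\beta})$ in the product metric.
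\end{lemma}

\begin{proof}
All poles lie in $\{z\ge2T\}$, so $V-b_-z=\Oi(e^{-\delta(2T-z)})$ for $z\le T+1$. Lemma \ref{l:prim}, applied towards $z=-\infty$, gives a $1$-form $\alpha$ on the base which satisfies the same estimate and has $d\alpha=*d(V-b_-z)$. The connection $\theta-\alpha$ has curvature $b_-dx\wedge dy$, so Lemma \ref{l:gauge} identifies it with $\theta_{b_-}$. By \eqref{e:GH} and translation invariance, the closed triple $\bo^N-\bo_{b_-}$ is then $\Oi(e^{-\delta(2T-z)})$. Apply Lemma \ref{l:prim} again.

At the other end, argue in the same way in the variables $(-u,\beta-z,-\theta)$, using \eqref{e:flip}.
\end{proof}

\subsection{Gluing the triples}

Remove $\{z\ge T+1\}$ from the end of $X_\pm$, and attach what remains to $\cN$ along the common copy of $N_{b_\pm}\times(z_0-1,T+1)$. This gives a closed connected $4$-manifold $\cM$. It is the union of $\cN$ and the two fixed compact \emph{cores} $X_\pm^0=X_\pm\setminus\{z>z_0\}$.

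Let $\varphi$ be a fixed smooth function of $z_\pm-T$ which is $0$ near $z_\pm=T$ and $1$ near $z_\pm=T+1$. Define a closed triple on $\cM$ by
\[
\bo=\begin{cases}
\bo^\pm&\text{on $X_\pm^0$ and where }z_\pm\le T,\\
\bo_{b_\pm}+d\big((1-\varphi)\ba_\pm+\varphi\,\ba_\pm^N\big)&\text{where }T\le z_\pm\le T+1,\\
\bo^N&\text{where }\uz\ge T+1.
\end{cases}
\]

\begin{proposition}\label{p:error}
We have $\chi(\cM)=24$. For large $\beta$ the triple $\bo$ is definite, and its metric $g=g_{\bo}$ and matrix $Q$ satisfy
\begin{equation}\label{e:error}
Q-\Id=\Oi(e^{-\delta\beta})\ \text{ on }(\cM,g),\qquad g-g_N=\Oi(e^{-\delta\uz})\ \text{ on }(\cN,g_N).
\end{equation}
\end{proposition}

\begin{proof}
The cores contribute $12-b_-$ and $12-b_+$ to the Euler characteristic. The neck contributes the number $b_-+b_+$ of fixed points of its circle action.

Where $z_0-1<z_\pm\le T+1$, both $\bo$ and $\bo^N$ differ from the $g_{b_\pm}$-parallel triple $\bo_{b_\pm}$ by $\Oi(e^{-\delta z_\pm})$. On the rest of $\cN$ they agree. Also, $\bo$ is hyperk\"ahler outside $\{T\le\uz\le T+1\}$, and $T\asymp\beta$. The claims follow, since definiteness is an open condition and $g$, $Q$ are smooth pointwise functions of the triple.
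\end{proof}

Increasing $z_0$ changes neither $\cM$ nor $\bo$. We take it so large that $\frac12g_N\le g\le2g_N$ on $\cN$, that $1/V$ is smaller than both $1$ and the injectivity radius of $E$ on $\cN$, and that each core contains a point of nonzero curvature.

\section{Geometry of the approximate metric}\label{s:geom}

\subsection{The rescaled metric $\beta g$}

\begin{proposition}\label{p:bounded}
As $\beta\to\infty$ the following hold.
\begin{enumerate}
\item If $x_\beta$ lies over a point of $\cP$ with $z=\beta s_j$, then $(\cM,\beta g,x_\beta)$ converges smoothly to the Taub-NUT space with $c=\ell(s_j)$, based at its origin.
\item If $z(x_\beta)/\beta\to s\in(0,1)$ and $\beta r(x_\beta)\to\infty$, then $(\cM,\beta g,x_\beta)$ converges smoothly to a flat $\R^3\times S^1$.
\item $(\cM,\beta g)$ has volume at most $C\beta^4$, and has $K$-bounded geometry with $K$ independent of $\beta$.
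\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:error} we may replace $g$ by $g_N$ in (1) and (2). The metric $\beta g_N$ is a Gibbons-Hawking metric over the base dilated by $\beta$, where the distance to $\cP$ is $r'=\beta r$. By \eqref{e:V} its potential is
\[
V/\beta=\ell(z/\beta)+\frac1{2r'}+O(\beta^{-1}).
\]
Consider a ball of fixed radius in the dilated base, centered under $x_\beta$. There the potential differs from $\ell(s_j)+\frac1{2r'}$ in case (1), and from $\ell(s)$ in case (2), by a harmonic function which tends to zero uniformly. Both claims follow as in Example \ref{ex:TN}.

The volume of $g_N$ is $2\pi\int V\le C\beta^2$, which gives the volume bound. It remains to find charts. Near the cores $g$ is independent of $\beta$, and points with $r\le\beta^{-1}$ are covered by (1). At any other point let $v$ be the value of $V$. Then $1\le v\le C\beta$ by \eqref{e:V}. By \eqref{e:Vlow} and the choice of $z_0$, the flat ball of radius $\rho=\frac1{2v}$ is embedded, lies under $\cN$, and misses $\cP$. Lemma \ref{l:local} gives an embedded copy of $B_{1/2}(0)\times(\R/4\pi\Z)$ on which $4vg_N$ has uniformly controlled coefficients. By \eqref{e:error} so does $4vg$. Since $v\le C\beta$, a dilation gives the required chart for $\beta g$.
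\end{proof}

\subsection{The map to the interval}

Put
\[
\lambda(z)=\int_0^z\sqrt{V_0},\qquad h_\beta=\lambda(\beta)^{-2}g,\qquad t_j=\frac{\lambda(\beta s_j)}{\lambda(\beta)} .
\]
Then $\lambda(\beta)=\beta^{3/2}\int_0^1\sqrt\ell$, and the $t_j$ do not depend on $\beta$.

We now regard $z$ as a continuous function on $\cM$, by giving it the constant values $z_0$ and $\beta-z_0$ on the two cores. Let $z\mapsto\tilde z$ be the homeomorphism $[z_0,\beta-z_0]\to[0,\beta]$ which is the identity on $[2z_0,\beta-2z_0]$ and is affine on the two remaining intervals. Define the continuous surjection
\[
F_\beta=\lambda(\tilde z)/\lambda(\beta):\cM\to[0,1].
\]
Its fibers over $0$ and $1$ are the cores. Its fiber over any $t\notin\cS$ is a circle bundle over a torus $E\times\{z\}$.

\begin{proposition}\label{p:collapse}
The metrics $h_\beta$ satisfy \eqref{e:isom}, \eqref{e:diam}, and \eqref{e:curv} for $k=0$.
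\end{proposition}

\begin{proof}
\emph{Diameters.} Let $\Sigma_z$ be the part of $\cN$ over $E\times\{z\}$, where $z_0\le z\le\beta-z_0$, and let $S^1\subset\Sigma_z$ be a circle fiber. We claim that
\begin{equation}\label{e:sizes}
\diam_g(\Sigma_z)\asymp V_0(z)^{1/2},\qquad\diam_g(S^1)\asymp V^{-1/2},
\end{equation}
both for the intrinsic and for the ambient distance. The second estimate is read off from Lemma \ref{l:local} with $\rho=\frac1{2v}$, as above.

To bound $\diam_g(\Sigma_z)$ from above, join two generic points by the horizontal lift of a shortest segment in $E$, followed by an arc of a circle fiber. The arc has bounded length. Along the segment $\sqrt V\le C\sqrt{V_0}+r^{-1/2}$, and the integral of $r^{-1/2}$ is uniformly bounded. For the lower bound, take two points whose projections to $E$ are as far apart as possible. Over $E\times(z-1,z+1)$ we have $g\ge C^{-1}V_0(z)g_0$. So any path joining them has length at least $C^{-1}V_0(z)^{1/2}$, whether or not it leaves this band. This proves \eqref{e:sizes}.

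On $F_\beta^{-1}(\cR_\epsilon)$, the coordinate $z$ has distance at least $c_\epsilon\beta$ from $0,\beta s_1,\dots,\beta s_m,\beta$, for some $c_\epsilon>0$. There $V$ and $V_0$ are comparable to $\beta$, with constants depending on $\epsilon$. Dividing \eqref{e:sizes} by $\lambda(\beta)\asymp\beta^{3/2}$ gives \eqref{e:diam}.

\emph{Curvature.} At a point of $F_\beta^{-1}(\cR_\epsilon)$, apply Lemma \ref{l:local} on the universal cover of $E\times\R$ with $\rho=\frac12c_\epsilon\beta$. This is allowed once $\rho\ge z_0$, and with \eqref{e:error} it gives $|\Rm_g|\le C_\epsilon\beta^{-3}$. For the remaining bounded range of $\beta$ the same estimate follows from Proposition \ref{p:bounded}(3). Hence $|\Rm_{h_\beta}|\le C_\epsilon$.

\emph{Distances.} By \eqref{e:V} and \eqref{e:error}, the length element of any path outside the cores is at least
\[
(1-Ce^{-\delta\uz})\sqrt V\,|dz|\ge\big(V_0^{1/2}-CV_0^{-1/2}\big)|dz| .
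\]
Fix $u_*\in E$ outside the projection of $\cP$. Along a horizontal lift of $\{u_*\}\times[z_0,\beta-z_0]$, the function $r$ is bounded below, so the length element is at most $(V_0^{1/2}+CV_0^{-1/2})|dz|$. By \eqref{e:sizes} and the compactness of the cores, every point of $\cM$ lies within $C\beta^{1/2}$ of the point of this lift with the same value of $z$. Finally, $\int_0^\beta V_0^{-1/2}dz=\beta^{1/2}\int_0^1\ell^{-1/2}\le C\beta^{1/2}$. Therefore
\[
\Big|\,d_g(p,q)-|\lambda(z(p))-\lambda(z(q))|\,\Big|\le C\beta^{1/2}.
\]
Since $|\lambda(z)-\lambda(\tilde z)|\le C$, dividing by $\lambda(\beta)$ gives \eqref{e:isom}.
\end{proof}

\section{Perturbation to a hyperk\"ahler triple}\label{s:perturb}

\subsection{The linear estimate}

Let $(M,g)$ be a closed oriented $4$-manifold with $K$-bounded geometry. It is covered by balls of a fixed small radius whose doubles lie in the given charts and overlap with bounded multiplicity. Summing the Sobolev and interior elliptic estimates over these balls gives, for $k\ge3$,
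\begin{gather}
\|A\|_{C^{k-3}}\le C\|A\|_{H^k},\qquad\|A\otimes A'\|_{H^k}\le C\|A\|_{H^k}\|A'\|_{H^k},\label{e:sob}\\
\|\gamma\|_{H^k}\le C\big(\|d\gamma\|_{H^{k-1}}+\|d^*\gamma\|_{H^{k-1}}+\|\gamma\|_{L^2}\big),\label{e:ell}
\end{gather}
for tensors $A,A'$ and forms $\gamma$. Here, and until the end of the proof of Theorem \ref{t:perturb}, constants depend only on $K$ and $k$.

\begin{lemma}\label{l:B}
There is a linear map $\sB:\Omega^2_+(M)\to\Omega^2_-(M)$ such that $\psi+\sB\psi$ is closed for every $\psi$, and $\|\sB\psi\|_{H^k}\le C\|\psi\|_{H^k}$ for every $k\ge3$.
\end{lemma}

\begin{proof}
The Hodge star exchanges exact and coexact $2$-forms. So the Hodge decomposition of a self-dual form reads $\psi=\eta+da+*da$, with $\eta$ harmonic. Put
\[
\sB\psi=da-*da .
\]
This form is anti-self-dual, and $\psi+\sB\psi=\eta+2da$ is closed. By orthogonality,
\[
\|\sB\psi\|_{L^2}^2=\|\psi\|_{L^2}^2-\|\eta\|_{L^2}^2\le\|\psi\|_{L^2}^2 .
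\]
Moreover $d\sB\psi=-d\psi$ and $d^*\sB\psi=*d\sB\psi=-*d\psi$. Now apply \eqref{e:ell}.
\end{proof}

\subsection{Existence of the hyperk\"ahler triple}

\begin{proof}[Proof of Theorem \ref{t:perturb}]
Use the metric $g_{\bo}$, and regard triples as column vectors. For a triple $\bs$ of anti-self-dual forms, define a positive semidefinite matrix $P(\bs)$ by $\frac12\sigma_i\wedge\sigma_j=-P(\bs)_{ij}\dvol$. Put
\[
A(\bs)=\big(\Id+P(\bs)\big)^{1/2}Q^{-1/2}-\Id,\qquad\hat\bo=\bo+A(\bs)\bo+\bs .
\]
Self-dual and anti-self-dual forms have zero wedge product. So the matrix $\frac12\hat\omega_i\wedge\hat\omega_j/\dvol$ equals
\[
(\Id+A)\,Q\,(\Id+A)^T-P=\Id
\]
for every $\bs$. It remains to make $\hat\bo$ closed. By Lemma \ref{l:B}, it suffices to solve
\begin{equation}\label{e:fixed}
\bs=\mathscr T(\bs),\qquad\text{where}\quad\mathscr T(\bs)=\sB\big(A(\bs)\bo\big).
\end{equation}

Write $\|\cdot\|$ for the $H^k$ norm, extend $\sB$ to $H^k$ by continuity, and let $e=\|Q-\Id\|$. The $\omega_i$ are closed and self-dual, hence harmonic, and $\sum|\omega_i|^2=6$. By interior estimates their derivatives are uniformly bounded, so $\|A\bo\|\le C\|A\|$. Expand $(\Id+P)^{1/2}-\Id$ and $Q^{-1/2}-\Id$ as binomial series in $P$ and $Q-\Id$. These series have no constant term, and $P$ is quadratic in $\bs$. So \eqref{e:sob} and Lemma \ref{l:B} give, when $e$, $\|\bs\|$ and $\|\bs'\|$ are small,
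\[
\|\mathscr T(0)\|\le C_1e,\qquad
\|\mathscr T(\bs)-\mathscr T(\bs')\|\le C_1\big(\|\bs\|+\|\bs'\|\big)\|\bs-\bs'\|,
\]
and the same bounds hold for $A(\bs)\bo$ in place of $\mathscr T(\bs)$. If $\epsilon_0$ is small enough, and in particular $8C_1^2\epsilon_0\le1$, then $\mathscr T$ is a contraction of the closed ball of radius $2C_1e$. Its fixed point solves \eqref{e:fixed} and gives $\|\hat\bo-\bo\|\le Ce$. The fixed point is the limit of the iterates $\mathscr T^n(0)$, so it does not depend on $k$.

Finally we check smoothness. Since $k\ge5$, we have $\bs\in C^{2,1/2}$. Apply $d^*$ to $d\hat\bo=0$ and take the anti-self-dual part. With $\Delta_H$ the Hodge Laplacian, this gives
\[
\tfrac12\Delta_H\bs+\big(d^*d(A(\bs)\bo)\big)^-=0 .
\]
The matrix $A$ is a smooth function of the point and of the value of $\bs$, and its derivative in $\bs$ is $O(|\bs|)$. For small $\epsilon_0$ this is therefore a quasilinear elliptic system with smooth coefficients. By Schauder theory $\bs$ is smooth.
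\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose positive integers $w_1,\dots,w_m$ with sum $b_-+b_+$, and carry out the construction of Section \ref{s:glue}. The triple $\beta\bo$ has metric $\beta g$ and the same matrix $Q$ as $\bo$. By Propositions \ref{p:error} and \ref{p:bounded}(3), this metric has $K$-bounded geometry, and
\[
\|Q-\Id\|_{H^k(\beta g)}\le C_k\beta^2e^{-\delta\beta}.
\]
Theorem \ref{t:perturb} with $k=5$ gives a hyperk\"ahler metric on $\cM$ for all large $\beta$. Write it as $\beta\hat g$. By \eqref{e:sob},
\begin{equation}\label{e:close}
\|\beta\hat g-\beta g\|_{C^l(\beta g)}\le C_le^{-\delta\beta}
\end{equation}
for $l=2$. Taking $k=l+3$, we see that the same metric satisfies \eqref{e:close} for any $l$, once $\beta$ is large in terms of $l$.

A compact K\"ahler surface with trivial canonical bundle is a torus or a K3 surface. Since $\chi(\cM)=24$, the manifold $\cM$ is diffeomorphic to the K3 surface. Put $\hat h_\beta=\lambda(\beta)^{-2}\hat g$.

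The error in \eqref{e:close} is exponentially small, while all scale factors are polynomial in $\beta$. So Proposition \ref{p:collapse} gives \eqref{e:isom}, \eqref{e:diam} and the case $k=0$ of \eqref{e:curv} for $\hat h_\beta$.

For $k\ge1$, consider a ball of radius $\epsilon/4$ centered in $F_\beta^{-1}(\cR_\epsilon)$. If $C_0/\beta\le\epsilon/4$, it lies in $F_\beta^{-1}(\cR_{\epsilon/2})$ by \eqref{e:isom}. Otherwise $\beta$ is bounded in terms of $\epsilon$, and we use the global bound $|\Rm_{\hat h_\beta}|\le C\beta^4$ from Proposition \ref{p:bounded}(3) and \eqref{e:close}. In both cases the curvature on the ball is at most $C_\epsilon$. For a Ricci-flat metric, a curvature bound on a ball bounds all derivatives of the curvature at its center, by Shi's local estimates \cite{Shi} applied to the stationary Ricci flow. This proves (1).

For $t=t_j$ with $1\le j\le m$, let $x_\beta$ be the point over a pole on $E\times\{\beta s_j\}$. Then $F_\beta(x_\beta)=t_j$. By Proposition \ref{p:bounded}(1) and \eqref{e:close}, $(\cM,\beta\hat g,x_\beta)$ converges smoothly to a Taub-NUT space based at its origin. Hence $|\Rm_{\hat h_\beta}|(x_\beta)\asymp\beta^4$.

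For $t=0$ or $t=1$, let $x_\beta$ be a fixed point of the corresponding core at which the curvature is nonzero. On any compact subset of $X_\pm$, the metric $g$ equals the Tian-Yau metric for large $\beta$. By \eqref{e:close}, $(\cM,\hat g,x_\beta)$ converges smoothly to $X_\pm$, and $|\Rm_{\hat h_\beta}|(x_\beta)\asymp\beta^3$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wall}]
By \eqref{e:degree}, the fibers over $(t_j,t_{j+1})$ have degree $b_--w_1-\dots-w_j$. Each of the $w_j$ poles on $E\times\{\beta s_j\}$ gives a Taub-NUT bubble. These bubbles are distinct, because their base points are at $\beta g$-distance at least $C^{-1}\beta$ from one another.

Conversely, suppose that a sequence $(\cM,\mu_\beta\beta\hat g,x_\beta)$ converges to a bubble over $t_j$. We pass freely to subsequences. By Proposition \ref{p:bounded} and \eqref{e:close}, $(\cM,\beta\hat g,x_\beta)$ converges to a Taub-NUT space if $\beta r(x_\beta)$ is bounded, and to a flat $\R^3\times S^1$ if $\beta r(x_\beta)\to\infty$.

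If $\mu_\beta\to\infty$, the bubble would be flat. Both possible limits have cubic volume growth, so if $\mu_\beta\to0$, the Bishop-Gromov inequality would force the volume of the unit ball of $\mu_\beta\beta\hat g$ about $x_\beta$ to tend to zero. Hence $\mu_\beta\asymp1$. Since the bubble is not flat, $\beta r(x_\beta)$ is bounded. So the bubble is one of the $w_j$ already found.
\end{proof}

\end{document}
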